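\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fac}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{On powers of Hamilton cycles in graphs with linear independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $r\ge2$, every sufficiently large $n$-vertex graph $G$ with
$\delta(G)\ge\left(1-\frac{2}{r+24}\right)n+\alpha(G)$ contains the $r$-th power of a Hamilton cycle. This is a Reed-type form of the P\'osa--Seymour theorem. For no value of $\alpha(G)/n$ in $(0,\frac1{r+1})$ can $24$ be replaced by a number smaller than $1$.
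We obtain sharp thresholds when every set of more than $s$ vertices spans $\Omega(n^2)$ edges. Then minimum degree $\frac{(r+1)n+(r-1)s}{r+3}+o(n)$, or $\frac{n+s}2+o(n)$ if $r=2$, forces the $r$-th power of a Hamilton cycle and every spanning $(r+1)$-colourable graph of bounded degree and sublinear bandwidth. This is best possible for $r=2$ and all $s\le \frac n3$, and for odd $r$ and all $s\le\frac{2n}{3r+5}$.
\end{abstract}

\section{Introduction}

Much of extremal graph theory has grown out of Dirac's theorem \cite{Dirac}, by which minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. The \emph{$r$-th power} of a cycle or a path arises by making all vertices at distance at most $r$ adjacent. P\'osa and Seymour conjectured that minimum degree $\frac r{r+1}n$ forces the $r$-th power of a Hamilton cycle, and Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved this for large $n$. The Bandwidth Theorem of B\"ottcher, Schacht and Taraz \cite{BST} shows that asymptotically the same condition forces all spanning $(r+1)$-colourable graphs of bounded degree and sublinear bandwidth.

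The extremal graphs for these theorems have an independent set of size about $\frac n{r+1}$. In the spirit of Ramsey--Tur\'an theory (see \cite{EHSS}), one asks how far the degree condition drops when such sets are forbidden. For $\alpha(G)=o(n)$, Balogh, Molla and Sharifzadeh \cite{BMS} ($r=2$) and Knierim and Su \cite{KS} showed that the threshold for a $K_{r+1}$-factor is $(1-\frac2{r+1}+o(1))n$. Under the same assumption, Chen, Han, Tang and Yang \cite{CHTY} proved that minimum degree $(1-\frac1r+o(1))n$ forces the $r$-th power of a Hamilton cycle. The case $r=2$ settled a conjecture of Staden and Treglown \cite{ST}. Their bound is sharp for $r=2,3$, and for larger $r$ they proposed that their lower bound construction gives the answer.

\begin{conj}[\cite{CHTY}]\label{conj:CHTY}
Let $r\ge4$, and let $c=3$ if $r$ is odd and $c=\frac83$ if $r$ is even. If $\alpha(G)=o(n)$, then minimum degree $(1-\frac2{r+c}+o(1))n$ forces the $r$-th power of a Hamilton cycle.
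\end{conj}

These results describe the two ends of the range $0\le\alpha(G)\le\frac n{r+1}$. We study the whole range. For a single clique, the dependence on a linear independence number has been investigated by Brandt \cite{Brandt}, by Fox, Loh and Zhao \cite{FLZ}, and by L\"uders and Reiher \cite{LR}. For spanning structures, a guess comes from colouring. Applied to the complement of $G$, Reed's conjecture \cite{Reed} says that $V(G)$ can be covered by $\lceil(n-\delta(G)+\alpha(G))/2\rceil$ cliques. Fajtlowicz \cite{Faj} proved that $G$ has a clique on at least
\begin{equation}\label{eq:Faj}
\frac{2n}{n-\delta(G)+\alpha(G)}
\end{equation}
vertices, and Molloy and Reed \cite[Chapter 21]{MR} proved the fractional relaxation of the conjecture.

\subsection{Main results and lower bound constructions}

Our first result says that, up to an absolute additive constant, \eqref{eq:Faj} is also the power of a Hamilton cycle that a large graph must contain.

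\begin{theorem}\label{thm:A}
For every $r\ge2$ the following holds for sufficiently large $n$. Every $n$-vertex graph $G$ with
\[
\delta(G)\ge\Big(1-\frac2{r+24}\Big)n+\alpha(G)
\]
contains the $r$-th power of a Hamilton cycle.
\end{theorem}

Apart from the constant $24$, this is best possible for every value of the independence number.

\begin{prop}\label{prop:space}
Let $r\ge2$, $0<\sigma<\frac1{r+1}$ and $\mu>0$. For all sufficiently large $n$ there is an $n$-vertex graph $G$ with $\alpha(G)\le\sigma n$ and $\delta(G)\ge(1-\frac2{r+1}+\sigma-\mu)n$ that contains no $r$-th power of a Hamilton cycle.
\end{prop}

For $\alpha(G)=o(n)$, Theorem~\ref{thm:A} improves on \cite{CHTY} when $r>24$. It brings the gap to Conjecture~\ref{conj:CHTY} down from order $n/r$ to order $n/r^2$, but it does not prove that conjecture.

Our second result has no additive loss. In return we exclude large sets spanning few edges, and not only large independent sets. Put
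\[
h_2(n,s):=\frac{n+s}2\qquad\text{and}\qquad h_r(n,s):=\frac{(r+1)n+(r-1)s}{r+3}\quad\text{for }r\ge3 .
\]
A graph has \emph{bandwidth} at most $b$ if its vertices can be numbered so that the numbers of adjacent vertices differ by at most $b$.

\begin{theorem}\label{thm:B}
Given $r\ge2$, $\Delta\in\mathbb N$ and $\mu,\tau>0$, there is $\beta>0$ such that the following holds for sufficiently large $n$ and every $s\ge0$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge h_r(n,s)+\mu n$ in which every set of more than $s$ vertices spans at least $\tau n^2$ edges. Then $G$ contains the $r$-th power of a Hamilton cycle, and every $(r+1)$-colourable $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{theorem}

For $s=\frac n{r+1}$ we have $h_r(n,s)=\frac r{r+1}n$, and the degree condition implies the condition on sets for a suitable $\tau$. So the Bandwidth Theorem is one endpoint of Theorem~\ref{thm:B}. At the other endpoint, $h_r(n,0)$ is the value in Conjecture~\ref{conj:CHTY} for odd $r$. In between, Theorem~\ref{thm:B} is a stability theorem: it gives the size of the sparse set that a graph must have if it misses one of these subgraphs. It differs from the bandwidth theorem for locally dense graphs \cite{ST} in that $\tau$ may be arbitrarily small compared with $s/n$. The theorem is sharp in the whole range for $r=2$, and in about two thirds of the range for odd $r$.

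\begin{prop}\label{prop:conn}
Let $r=2$ and $0<\sigma\le\frac13$, or let $r\ge3$ be odd and $0<\sigma\le\frac2{3r+5}$. For every $\mu>0$ there are $\tau>0$ and arbitrarily large graphs $G$, of order $n$ say, such that $\delta(G)\ge h_r(n,\sigma n)-\mu n$, every set of more than $\sigma n$ vertices spans at least $\tau n^2$ edges, and $G$ contains no $r$-th power of a Hamilton cycle.
\end{prop}

We have not been able to prove the natural common strengthening of the two theorems.

\begin{conj}
For $r\ge2$ and $\mu>0$, every sufficiently large $n$-vertex graph $G$ with $\delta(G)\ge h_r(n,\alpha(G))+\mu n$ contains the $r$-th power of a Hamilton cycle.
\end{conj}

\subsection{Space barrier and connecting barrier}

The first construction adapts the standard example showing that Reed's conjecture would be tight.

\begin{proof}[Proof of Proposition~\ref{prop:space}]
We may assume that $\mu<\sigma$. Let $V_1$ be an independent set of size $a=\lfloor(\sigma-\frac\mu2)n\rfloor$. Let $V_2$ have size $b=\lfloor\frac{2n}{r+1}\rfloor-2a+1$ and induce a triangle-free graph with independence number at most $\frac\mu2n$ (see \cite{Erdos}). Put no edges between $V_1$ and $V_2$, and join each of the remaining $n-a-b$ vertices to all other vertices. Then $\alpha(G)\le\sigma n$ and $\delta(G)\ge n-a-b$, as required.

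Give weight $2$ to the vertices of $V_1$, weight $1$ to those of $V_2$, and weight $0$ to the others. Every clique has weight at most $2$. If the $r$-th power of a Hamilton cycle existed, then summing over its $n$ sets of $r+1$ consecutive vertices would give $(r+1)(2a+b)\le2n$, which is false.
\end{proof}

The second construction is the connecting barrier of \cite{CHTY}, combined with a theorem of Brandt \cite{Brandt} (see also \cite[Proposition 2.1]{LR}): the ratios $q/N$ for which there is a triangle-free $q$-regular graph on $N$ vertices with independence number $q$ are dense in $(0,\frac13)$.

\begin{proof}[Proof of Proposition~\ref{prop:conn}]
Let $V(G)=V_1\cup V_2\cup V_3$, where $V_1$ and $V_3$ are cliques of equal size with no edges between them, $V_2$ is completely joined to both, and $G[V_2]$ is $K_r$-free. The $r$-th power of a Hamilton cycle would have to pass from $V_1$ to $V_3$ through $r$ consecutive vertices of $V_2$, so it does not exist. It remains to choose the sizes and $G[V_2]$. We may assume that $\mu<\sigma$.

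For $r=2$, let $V_2$ be independent, with $|V_2|=(\sigma-\mu)n+O(1)$. The degree condition holds as $\sigma\le\frac13$. A set of more than $\sigma n$ vertices has at least $\mu n/3$ vertices in $V_1$ or in $V_3$, so it spans $\Omega(n^2)$ edges.

For $r=2k+1$, take one of Brandt's graphs $F$ such that $\sigma_0:=q/(kN+2N-2q)$ lies in $(\sigma-\frac\mu2,\sigma)$. This is possible as $\sigma\le\frac1{3k+4}$. Let $G[V_2]$ be obtained from the join of $k$ copies of $F$ by replacing each vertex with an independent class of $t$ vertices, and let $|V_1|=|V_3|=(N-q)t$. Then $\sigma_0n=qt$ and $\delta(G)=n-(N-q)t-1=h_r(n,\sigma_0n)-1$. Choose $\eps\ll\sigma-\sigma_0,1/N,1/r$. A set of more than $\sigma n$ vertices has $\eps n$ vertices in $V_1$, or in $V_3$, or in each of $q+1$ classes. Among any $q+1$ classes two are adjacent. So in each case the set spans at least $\eps^2n^2/3$ edges.
\end{proof}

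\subsection{Proof strategy}

Both proofs start from Fajtlowicz's count. If a clique has fewer vertices than \eqref{eq:Faj}, then one can add a vertex to it, or exchange one of its vertices for two. For Theorem~\ref{thm:B} we use this count to show that all copies of $K_{r+1}$ are connected and that they tile the graph fractionally. A theorem of Lang and Sanhueza-Matamala \cite{LSM} then does the embedding.

That route is closed for Theorem~\ref{thm:A}. The edges supplied by the independence number may form a graph with $o(n^2)$ edges, which regularity does not see. Nor can we look for edges inside the clusters of a regular partition, as in \cite{CHTY,KS}, since these may be much smaller than $\alpha(G)$. Moreover, an edge found by an exchange may have very few common neighbours with the rest of the structure, as happens in the Bollob\'as--Erd\H os graph \cite{BE}.

We therefore work with bounded blow-ups whose building blocks are cliques on at most four vertices. (The use of bounded blow-ups in place of regular partitions is inspired by \cite{LSM2}.) The main point, our Exchange Lemma, is that a new edge can be obstructed by only one block. If that block is small, we attach the edge to it. If it is large, we delete one of its vertices, which keeps the size and simplifies the structure.

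To connect two blow-ups, we start from a trivial walk between them through the empty blow-up and repeatedly improve its worst member. To cover almost all vertices we use chains of exchanges, as in \cite{KK}, together with a change of scale, as in \cite{Komlos}. The pieces are put together by the absorption method \cite{RRS}, with a reservoir whose vertices have their own absorbers as in \cite{CHTY}.

\subsection{Basic notation}

An \emph{$r$-path} is a sequence of distinct vertices in which any two at distance at most $r$ are adjacent. We regard every vertex as a non-neighbour of itself. For an $n$-vertex graph $G$ we write
\[
D:=n-\delta(G),\qquad \alpha:=\alpha(G),\qquad \Lambda:=D+\alpha .
\]
Thus every vertex has at most $D$ non-neighbours, and $\alpha\le D$. None of these three parameters increases on passing to an induced subgraph. We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

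Section~\ref{sec:main} derives Theorem~\ref{thm:A} from three lemmas, which are proved in Section~\ref{sec:exchange}. Section~\ref{sec:cliques} is independent of these two sections and proves Theorem~\ref{thm:B}.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:main}

In Sections~\ref{sec:main} and~\ref{sec:exchange} we fix $r$, allow all constants to depend on it, and put
\[
m:=r+6,\qquad \nu:=\frac1{4(m+18)} .
\]
The hypothesis of Theorem~\ref{thm:A} is $(m+18)\Lambda\le2n$. It implies
\begin{equation}\label{eq:slack}
2n\ge(m+17)\Lambda+8\nu n .
\end{equation}

\subsection{Main tools}

\begin{defn}[Scheme, face, tile]
A \emph{scheme} of \emph{depth} $L$ in $G$ consists of a finite set of \emph{positions}, partitioned into \emph{threads}, and vertices $x_1,\dots,x_L$ for each position $x$, called the \emph{copies} of $x$. All these vertices are distinct. For a set $B$ of positions in one thread, the $j$-th \emph{row} of $B$ is $\{x_j:x\in B\}$. Two distinct positions $x,y$ are \emph{compatible} if
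\begin{itemize}[nosep]
\item they lie in the same thread and $x_jy_j\in E(G)$ for all $j$, or
\item they lie in different threads and $x_iy_j\in E(G)$ for all $i,j$.
\end{itemize}
A \emph{face} is a set of pairwise compatible positions with at most four in each thread. The non-empty intersections of a face with the threads are its \emph{blocks}. A position that forms a block by itself is \emph{single}. A \emph{tile} is a scheme whose positions form a face, and its \emph{width} is the number of positions. A \emph{subtile} is obtained by keeping the same number of rows in each thread.
\end{defn}

A scheme is \emph{ordered} if its positions are linearly ordered so that each thread is an interval. A \emph{period} of a face $X$ is then obtained by choosing one row of each block of $X$ and listing the vertices of these rows in the order of their positions.

\begin{fac}\label{fac:periods}
Let $Y_1,\dots,Y_k$ be faces of an ordered scheme, each with at least $r+4$ positions, such that for every $t<k$ one of $Y_t,Y_{t+1}$ contains the other. Then the concatenation of pairwise disjoint periods of $Y_1,\dots,Y_k$ is an $r$-path.
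\end{fac}

\begin{proof}
Every period is a clique. Two vertices at distance at most $r$ that are not in the same period lie in consecutive periods, say of $Y_t$ and $Y_{t+1}$. Their positions belong to the face $Y_t\cup Y_{t+1}$, so the vertices are adjacent if the positions lie in different threads. If both lay in a thread $T$, then a copy of every position of $(Y_t\cap Y_{t+1})\setminus T$ would occur between them. There are at least $r$ such positions, so the distance would exceed $r$.
\end{proof}

\begin{lemma}[Absorber Lemma]\label{lem:abs}
For every $L$ the following holds for sufficiently large $n$. Let $G$ be an $n$-vertex graph with $(m+18)\Lambda\le2n$, let $v\in V(G)$, and let $W$ be a set of at most $\nu n$ vertices. Then $N(v)\setminus W$ contains a tile of width $m$ and depth $L$.
\end{lemma}

A \emph{connector} from an ordered tile $X$ to an ordered tile $Y$ is an $r$-path that begins with a period of $X$ and ends with a period of $Y$. Its \emph{interior} is the set of its vertices that lie in neither tile.

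\begin{lemma}[Connecting Lemma]\label{lem:con}
There are $L_0$ and $K$ such that the following holds for sufficiently large $n$. Let $G$ be an $n$-vertex graph with $(m+18)\Lambda\le2n$, and let $W$ be a set of at most $\nu n$ vertices. Let $X$ and $Y$ be vertex-disjoint ordered tiles of depth $L_0$ with widths between $m$ and $m+3$. Then there is a connector from $X$ to $Y$ with at most $K$ vertices whose interior avoids $W$.
\end{lemma}

\begin{lemma}[Almost Cover Lemma]\label{lem:cover}
For all $\eps>0$ and $L_1$ the following holds for sufficiently large $n$. Every $n$-vertex graph with $(m+4)\Lambda\le2n$ contains vertex-disjoint tiles, each of depth at least $L_1$ and of width between $m$ and $m+3$, that cover all but at most $\eps n$ vertices.
\end{lemma}

\subsection{Deduction of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $L_0$ and $K$ be given by Lemma~\ref{lem:con}. We may assume that $K\ge(2L_0+2)(m+3)$. Choose $\gamma\ll1/K$, put $\zeta:=\gamma^K\nu/(2K)$, and choose $1/n\ll\eps,1/L_1\ll\zeta$.

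A \emph{segment} is an ordered tile of depth at least $2L_0+2$ and of width between $m$ and $m+3$. The first $L_0$ rows of its threads form its \emph{entry}, and the last $L_0$ rows form its \emph{exit}. The other rows, listed period by period, form its \emph{body}. To \emph{join} one segment to another is to choose a connector from the exit of the first to the entry of the second. Suppose that disjoint segments are joined in a chain, by connectors whose interiors avoid each other and the segments. By Fact~\ref{fac:periods}, the bodies and connectors then form an $r$-path. If the segments are joined cyclically, we obtain the $r$-th power of a cycle. Some vertices of the entries and exits may stay unused.

An \emph{absorber} for $v$ is a segment of width $m$ and depth $2L_0+2$ inside $N(v)$. If an $r$-path runs through its body, then $v$ can be inserted between the two periods of the body.

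\medskip\noindent\textbf{The reservoir.}
By Lemma~\ref{lem:abs}, every vertex has at least $\nu n/K$ disjoint absorbers. By Lemma~\ref{lem:con}, every pair $X,Y$ as in that lemma has at least $\nu n/K$ connectors on at most $K$ vertices with disjoint interiors (a connector with empty interior may be repeated). There are only polynomially many such pairs. Choose each vertex independently with probability $\gamma$. By Chernoff's bound we obtain a set $R$ with $|R|\le2\gamma n$ that contains $\zeta n$ disjoint absorbers for every vertex, and $\zeta n$ disjoint interiors of connectors for every pair.

\medskip\noindent\textbf{The absorbing path.}
Using Lemmas~\ref{lem:abs} and~\ref{lem:con}, choose disjoint absorbers $S_v$ for $v\in R$ and join them in a chain, all outside $R$. This can be done greedily, because at most $(2K+1)|R|\le\nu n$ vertices have to be avoided. Let $W$ consist of $R$, the resulting $r$-path, the entry of the first absorber and the exit of the last one. Then $|W|\le\nu n$.

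\medskip\noindent\textbf{Covering and closing.}
Apply Lemma~\ref{lem:cover} to $G-W$ and order the resulting tiles. This gives at most $n/L_1$ segments. Take two further segments $S^-$ and $S^+$ inside $R$. With interiors in $R$, join in this order $S^-$, the chain of absorbers, the segments from Lemma~\ref{lem:cover}, and $S^+$. Let $F$ be the set of vertices outside $R$ that the resulting $r$-path misses. Then $|F|\le\eps n+K(n/L_1+2)$.

For each $v\in F$ choose an absorber inside $R$ and insert $v$ into its body. Again with interiors in $R$, join $S^+$, these absorbers, and $S^-$. Altogether these choices involve at most $2K(|F|+n/L_1+4)<\zeta n$ vertices of $R$, so they can be made greedily and disjointly. We now have the $r$-th power of a cycle that contains $V(G)\setminus R$. Finally, insert every vertex $v\in R$ that is still missing into $S_v$.
\end{proof}

\section{Exchanges}\label{sec:exchange}

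\subsection{The Exchange Lemma}

An \emph{extension} of depth $\ell$ of a scheme is obtained by keeping $\ell$ rows of each thread, chosen separately for each thread, and then adding new positions to old or new threads. Compatible positions stay compatible, so faces remain faces.

\begin{defn}[Improvement]
Let $Z$ be a face. A face $Z'$ of an extension is an \emph{improvement} of $Z$ if it has one of the following forms, where $v,u,u'$ are new positions and $z$ is a single position of $Z$.
\begin{enumerate}[label=(I\arabic*),nosep]
\item\label{I1} $Z'=Z+v$, where $v$ forms a new thread.
\item\label{I2} $Z'=Z-y+v$, where $y\in Z$ is not single and $v$ forms a new thread.
\item\label{I3} $Z'=Z-z+u+u'$, where $u,u'$ either form a new thread or are both added to the thread of a block of $Z-z$ with at most two positions.
\item\label{I4} $Z'=Z-z-y+u+u'$, where $y$ lies in a block of $Z$ with at least three positions and $u,u'$ form a new thread.
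\end{enumerate}
\end{defn}

Let $c(X)$ be the number of pairs of positions of a face $X$ that lie in a common thread. Put
\[
\kappa:=\frac1{6m},\qquad \varphi(X):=|X|-\kappa\,c(X).
\]
In \ref{I2} and \ref{I4} the size is unchanged and $c$ decreases. In \ref{I1} and \ref{I3} the size increases by one and $c$ increases by at most five. Hence
\begin{equation}\label{eq:gain}
\varphi(Z')\ge\varphi(Z)+\kappa,\qquad\text{and}\qquad\varphi(Z')\ge\varphi(Z)+1-5\kappa\quad\text{if }|Z'|>|Z|.
\end{equation}
A face or tile is \emph{narrow} if it has fewer than $m$ positions, and \emph{wide} otherwise. Since $c(X)\le\frac32|X|$, narrow faces have $0\le\varphi\le m-1$ and wide faces have $\varphi\ge m-\frac14$.

For a position $x$ and a vertex $v$, let $\lambda_x(v)$ be the proportion of copies of $x$ that are not adjacent to $v$. For a set $B$ of positions let $\lambda_B:=\sum_{x\in B}\lambda_x$. Note that $\sum_v\lambda_x(v)\le D$. A vertex is an \emph{$\eta$-substitute} for a single position $z$ of a face $Z$ if, for every block $B$ of $Z-z$, it is completely joined to at least an $\eta$-proportion of the rows of $B$.

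\begin{lemma}[Exchange Lemma]\label{lem:ex}
Let $1/n\ll1/L\ll\eta,1/p,1/\ell$. Let $\Sigma$ be a scheme of depth $L$ with at most $p$ positions in an $n$-vertex graph $G$. Let $Z$ be a face with $|Z|\le m+3$, and let $A$ be a set of positions such that no thread meets both $A$ and $Z$. Let $U$ be a set of vertices outside $\Sigma$, and let $I$ be the set of single positions of $Z$ that have more than $\eta n$ $\eta$-substitutes in $U$. Suppose that
\begin{equation}\label{eq:ex}
2|U|\ge\sum_{v\in U}\big(\lambda_Z(v)+2\lambda_A(v)\big)+|I|\alpha+3m\eta n .
\end{equation}
Then $\Sigma$ has an extension of depth $\ell$ with an improvement of $Z$ whose new positions have their copies in $U$ and are compatible with all positions of $A$.
\end{lemma}

Note that \eqref{eq:ex} holds whenever
\begin{equation}\label{eq:simple}
2|U|\ge(|Z|+2|A|)\Lambda+3m\eta n .
\end{equation}

\begin{proof}
Write $\lambda:=\lambda_Z+2\lambda_A$. For an edge $e=uu'$ put $\lambda_B(e):=\lambda_B(u)+\lambda_B(u')$. Let $e$ be a vertex or an edge, and let $B$ be a set of positions in one thread. Then $\lambda_B(e)$ is the average number of edges missing between $e$ and a row of $B$. We call $B$ \emph{heavy} for $e$ if $\lambda_B(e)>1-\eta$. Markov's inequality gives the following.
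\begin{enumerate}[label=(\alph*),nosep]
\item\label{a} If $B$ is not heavy for $e$, then $e$ is completely joined to at least $\eta L$ rows of $B$.
\item\label{b} If $B$ is a block with $\lambda_B(e)\le2-2\eta$, then at least $\eta L$ rows of $B$ miss at most one edge to $e$. So for some $y\in B$, $e$ is completely joined to at least $\eta L/4$ rows of $B-y$.
\end{enumerate}
The \emph{trace} of a vertex is its neighbourhood in $\Sigma$, and the trace of an edge is the pair of traces of its ends. Among any $M:=\ell\,4^{pL}$ vertices or edges, there are $\ell$ with the same trace.

Let $U':=\{v\in U:\lambda(v)\le2-3\eta\}$. For $v\in U'$ we have $\lambda_A(v)\le1-\eta$, and at most one block of $Z$ is heavy for $v$. Suppose that $M$ vertices of $U'$ have no heavy block. Take $\ell$ of them with the same trace as the copies of a new position. By \ref{a} we can keep $\ell$ rows in each thread so as to obtain \ref{I1}, with the new position compatible with $A$. In the same way, if $M$ vertices of $U'$ have a heavy block with at least two positions, then \ref{a} and \ref{b} give \ref{I2}.

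So we may assume that all but at most $2M$ vertices of $U'$ lie in the disjoint sets
\[
U_z:=\{v\in U':\lambda_z(v)>1-\eta\},\qquad z\text{ a single position of }Z .
\]
For $v\in U_z$ let $\rho(v):=\lambda(v)-\lambda_z(v)$. Then $\rho(v)<1-2\eta$ and $2-\lambda(v)<1-\rho(v)+\eta$. By \ref{a}, every vertex of $U_z$ is an $\eta$-substitute for $z$, so $|U_z|\le\eta n$ if $z\notin I$. Therefore \eqref{eq:ex} gives
\[
\sum_{z\in I}\sum_{v\in U_z}(1-\rho(v))\ge|I|\alpha+3m\eta n-4\eta n-4M-(|Z|-|I|)\eta n>|I|(\alpha+\eta n).
\]
Fix $z\in I$ with $\sum_{v\in U_z}(1-\rho(v))>\alpha+\eta n$.

For $j\in\{1,\dots,L\}$ let $Y_j$ be the set of vertices of $U_z$ that are adjacent to $x_j$ for all $x\in Z-z$. A vertex $v\in U_z$ lies in $Y_j$ for at least $(1-\rho(v))L$ indices $j$. Hence $|Y_j|\ge\alpha+\eta n/2$ for all $j$ in a set $J$ of at least $\eta L/2$ indices. The vertices missed by a maximal matching are independent, so for $j\in J$ the graph $G[Y_j]$ has a matching with at least $\eta n/4$ edges. We can thus choose, for each $j\in J$, a set $E_j$ of $\ell$ edges of $G[Y_j]$ with the same trace, in such a way that all chosen edges are vertex-disjoint.

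For every chosen edge $e$ we have
\[
\lambda_{Z-z}(e)+2\lambda_A(e)<2-4\eta .
\]
So $\lambda_A(e)\le1-\eta$, and \emph{at most one block of $Z-z$ is heavy for $e$}. If the edges of some $E_j$ have no heavy block in $Z-z$, we use them as the rows of a new thread $\{u,u'\}$, and \ref{a} gives \ref{I3}. If the edges of some $E_j$ have a heavy block with at least three positions, then \ref{a} and \ref{b} give \ref{I4} in the same way.

Otherwise there are a block $B$ of $Z-z$ with $|B|\le2$ and a set $J'\subseteq J$ with $|J'|\ge\eta L/(2p)$ such that, for each $j\in J'$, the block $B$ is heavy for some edge $e_j\in E_j$. In each thread other than that of $B$, keep $\ell$ rows chosen independently at random. By \ref{a}, with probability at least $(\eta/2)^{p\ell}$ a given $e_j$ is completely joined to all kept copies of the positions in $A\cup(Z\setminus(B+z))$. For some choice of rows this holds for $\ell$ indices $j\in J'$. Keep the rows with these indices in the thread of $B$, and add to this thread two positions $u,u'$ whose copies in row $j$ are the ends of $e_j$. Since $e_j\subseteq Y_j$, they are compatible with $B$. This gives \ref{I3}.
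\end{proof}

When the Exchange Lemma is applied a bounded number of times in succession, we choose the depths in reverse order, so that the last extension has any depth that we prescribe.

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Start with the empty face. While the current face $Z$ is narrow, apply Lemma~\ref{lem:ex} with $\eta=\nu/m$ and $A=\emptyset$, where $U$ consists of the vertices of $N(v)\setminus W$ outside the current scheme. By \eqref{eq:slack} we have $2|U|\ge2n-2D-3\nu n\ge(m+15)\Lambda+5\nu n$, so \eqref{eq:simple} holds. By \eqref{eq:gain}, we reach a face with exactly $m$ positions within $6m^2$ steps.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:con}}

Two faces $P,Q$ are \emph{linked} if $|P\setminus Q|\le2$, $|Q\setminus P|\le2$, and the threads that meet $P\triangle Q$ contain at most seven positions of $P\cup Q$ in total. A face is linked to each of its improvements, and to each face obtained from it by deleting one position. A \emph{walk} is a sequence of faces in which consecutive ones are linked.

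\begin{proof}[Proof of Lemma~\ref{lem:con}]
Regard $X$ and $Y$ as two faces of one scheme, with no thread in common. By deleting the positions of $X$ one at a time and then adding those of $Y$, we get a walk from $X$ to $Y$ with at most $2m+7$ faces. We shall turn it into a walk of wide faces in an extension.

Suppose that the current walk contains a narrow face, and let $P$ be a face of the walk with smallest $\varphi$. Then $P$ is narrow, so it is not an end of the walk. Let $Q_1$ and $Q_2$ be its neighbours. Let $A$ be the set of those positions of $P\cup Q_1\cup Q_2$ whose threads meet $P\triangle Q_1$ or $P\triangle Q_2$. Then $|A|\le14$ and $|A\setminus P|\le4$. Moreover,
\[
Z:=P\setminus A=Q_1\setminus A=Q_2\setminus A ,
\]
and no thread meets both $Z$ and $A$. We have
\[
|Z|+2|A|=|P|+|A|+|A\setminus P|\le m+17 .
\]
Let $U$ be the set of vertices outside $W$ and outside the current scheme. By \eqref{eq:slack}, condition \eqref{eq:simple} holds with $\eta=\nu/m$. So Lemma~\ref{lem:ex} gives an improvement $Z'$ of $Z$ whose new positions are compatible with $A$. No thread meets both $Z'$ and $A$.

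For $Q\in\{Q_1,P,Q_2\}$ let $Q':=(Q\cap A)\cup Z'$. This is a face, it is linked to $Q$, and $\varphi(Q')\ge\varphi(Q)+\kappa\ge\varphi(P)+\kappa$. Also $P'$ is linked to $Q_1'$ and to $Q_2'$, because the changes take place outside the threads of $A$. So we may replace
\[
Q_1,\,P,\,Q_2\qquad\text{by}\qquad Q_1,\,Q_1',\,P',\,Q_2',\,Q_2 .
\]
Doing this in turn for all faces with the smallest value of $\varphi$ at most triples the length of the walk. Since $\varphi$ takes values in $\kappa\mathbb Z$, it raises the minimum of $\varphi$ by at least $\kappa$. After at most $6m^2$ such rounds all faces are wide. The walk now has at most $k_0:=(2m+7)3^{6m^2}$ faces, and we have applied Lemma~\ref{lem:ex} at most $k_0$ times. So if $L_0$ is large enough, the final scheme has depth $2k_0$.

Between any two consecutive faces of the walk insert their intersection, which has at least $m-2=r+4$ positions. Order the final scheme so that $X$ and $Y$ keep their orders, and take for the $t$-th face of the sequence the period given by the $t$-th rows. By Fact~\ref{fac:periods} these periods form a connector. Its length is bounded in terms of $r$, and its interior avoids $W$.
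\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}

\begin{proof}
Choose $\xi\ll\theta\ll\eta\ll\eta_1\ll\eps$. An \emph{$L$-packing} is a family of vertex-disjoint tiles of depth $L$ and width at most $m+3$ whose \emph{length} $\sum_XL\max\{|X|,m\}$ is at most $n$. Empty tiles are allowed and may be repeated. The \emph{score} of the packing is $\sum_XL\varphi(X)$. Let $f(L)\in[0,n]$ be the largest score of an $L$-packing.

Fix a sufficiently fast growing sequence $L_1,L_2,\dots$ in which $(m+3)!\,L_i$ divides $L_{i+1}$. Cutting tiles into subtiles shows that $f(L_i)\ge f(L_{i+1})$. So for some $i_0\le1/\xi+1$ we have
\begin{equation}\label{eq:scale}
f(L_{i_0})\le f(L_{i_0+1})+\xi n .
\end{equation}
Put $\ell:=(m+3)!\,L_{i_0}$ and $L:=L_{i_0+1}$. We may assume that $1/n\ll1/L\ll1/\ell,\xi$.

Let $\mathcal P$ be an $L$-packing of score $f(L)$. By adding empty tiles, we may assume that its length exceeds $n-mL$. The total depth $T:=L|\mathcal P|$ then satisfies $(n-mL)/(m+3)\le T\le n$. Let $S$ be the total depth of the narrow tiles. The wide tiles cover at least $n-mL-mS$ vertices, so we are done if $S\le\eps n/(2m)$. Assume that $S>\eps n/(2m)$. We shall contradict \eqref{eq:scale}.

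\medskip\noindent\textbf{Vertices that can be freed.}
Let $U_0$ be the set of uncovered vertices. The length of $\mathcal P$ exceeds the number of covered vertices by at least $S$, so $|U_0|\ge S$. Obtain $U_{i+1}$ from $U_i$ by adding all copies of every single position, in any tile of $\mathcal P$, that has more than $\eta n$ $\frac\eta2$-substitutes in $U_i$. Fix $k\le1/\eta$ with $|U_{k+1}|\le|U_k|+\eta n$, and put $U:=U_k$.

For $X\in\mathcal P$ let $I(X)$ be the set of its single positions with more than $\eta n$ $\frac\eta2$-substitutes in $U$, and let
\[
\mathrm{ex}(X):=2|U|-\sum_{v\in U}\lambda_X(v)-|I(X)|\alpha .
\]
As the tiles are disjoint, $\sum_XL\lambda_X(v)\le D$ for every $v$, and $\sum_XL|I(X)|\le|U_{k+1}|$. Also $2T-\Lambda\ge n/(m+4)^2$, since $\Lambda\le2n/(m+4)$. Hence
\[
\sum_{X\in\mathcal P}L\,\mathrm{ex}(X)\ge(2T-\Lambda)|U|-\eta n^2\ge3\eta_1n^2 .
\]
Call $X$ \emph{promising} if $\mathrm{ex}(X)\ge\eta_1n$. Since $\mathrm{ex}(X)\le2n$, the promising tiles have total depth at least $\eta_1n$.

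\medskip\noindent\textbf{Modifying the packing.}
We repeatedly \emph{detach} a subtile of depth $\ell$ from a tile of $\mathcal P$ and modify it, using some vertices of $U$. These vertices are then called \emph{borrowed}. For the time being, a borrowed vertex outside $U_0$ also remains in its own tile. A row is \emph{usable} if it has not been detached and contains no borrowed vertex. A vertex is \emph{forbidden} if it has been borrowed or detached, or if it is a copy of a position of which at least $\sqrt\theta L$ copies have been borrowed. We never borrow a forbidden vertex, or a vertex of the tile being treated.

\smallskip\noindent\emph{Phase 1.} For each promising tile, do the following $\lfloor\theta L/\ell\rfloor$ times. Apply Lemma~\ref{lem:ex} with $A=\emptyset$ to a subtile of usable rows, borrowing the new vertices from $U$. Detach the $\ell$ rows that are kept in each thread, and replace this subtile by its improvement.

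\smallskip\noindent\emph{Phase 2.} For $i=k,k-1,\dots,1$, treat each single position $z$ whose copies lie in $U_i\setminus U_{i-1}$ as follows. While some borrowed copy of $z$ has not been detached, borrow $\ell$ vertices of $U_{i-1}$ that are completely joined to the same $\ell$ usable rows of every other block of the tile. Detach these rows together with $\ell$ copies of $z$, of which as many as possible are borrowed. In the detached subtile, replace the copies of $z$ by the $\ell$ newly borrowed vertices. This does not change the score.

\smallskip
We check that all steps are possible. Phase~1 borrows at most $2\theta n$ vertices. There are at most $n/L$ positions. So round $i$ of Phase~2 borrows at most $\ell n/L$ more vertices than it releases from their tiles, and therefore each round borrows at most $2\theta n+k\ell n/L\le3\theta n$ vertices. In total at most $\theta^{3/4}n$ vertices are borrowed. No position has more than $2\sqrt\theta L$ borrowed copies. So each thread has at most $\theta L+(m+4)(2\sqrt\theta L+\ell)\le\theta^{1/4}L$ unusable rows. It follows that at most $3\theta^{1/4}n$ vertices are ever forbidden.

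In Phase~1 we use a subtile of depth $\lfloor(1-\theta^{1/4})L\rfloor$ and the set of vertices of $U$ that may be borrowed. An $\eta$-substitute in this subtile is an $\frac\eta2$-substitute in $X$, so the set $I$ in Lemma~\ref{lem:ex} is contained in $I(X)$. Passing to the subtile and to the smaller set changes $2|U|-\sum_{v\in U}\lambda_X(v)$ by $O(\theta^{1/4}n)$. Since $\mathrm{ex}(X)\ge\eta_1n$, condition \eqref{eq:ex} holds. In Phase~2, at least $\eta n/2$ of the $\frac\eta2$-substitutes for $z$ in $U_{i-1}$ may be borrowed. Some $\ell$ of them have the same neighbourhood in the tile, and they are completely joined to at least $\eta L/2-\theta^{1/4}L\ge\ell$ usable rows of each other block.

\medskip\noindent\textbf{The new score.}
At the end, every borrowed vertex has left its original tile. Cutting up what remains of the tiles of $\mathcal P$, we obtain a family of vertex-disjoint tiles of depth $\ell$. Let $g$ be the total depth of the improved tiles, so that $\theta\eta_1n/2\le g\le\theta n$. Let $g_1\le g$ be the total depth of those that were wide and became wider. The length has increased by $g_1$. By \eqref{eq:gain}, the score has increased by at least $\kappa(g-g_1)+(1-5\kappa)g_1$.

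To restore the bound on the length, discard narrow tiles of total depth between $g_1/m$ and $g_1/m+\ell$. There are enough of them, as $S-g>\theta n$. This costs at most $(1-\frac1m)g_1+m\ell$ in score. Since $\frac1m=6\kappa$, the net gain is at least $\kappa g-m\ell>\xi n$.

Finally, consider a tile of width $m+4$, with $b$ blocks say, where $2\le b\le m+4$. Redistribute its rows into $b$ tiles of depth $\ell/(b-1)$, each omitting a different block. These have widths between $m$ and $m+3$, so neither the length nor the score changes. All depths are multiples of $L_{i_0}$. Cutting once more, we get an $L_{i_0}$-packing of score greater than $f(L)+\xi n$. This contradicts \eqref{eq:scale}.
\end{proof}

\section{Connecting and tiling cliques}\label{sec:cliques}

In this section we prove Theorem~\ref{thm:B}. Two $k$-cliques are \emph{connected} if they are joined by a sequence of $k$-cliques in which consecutive ones share at least $k-1$ vertices. A \emph{perfect fractional $K_k$-tiling} assigns non-negative weights to the $k$-cliques so that the cliques containing any given vertex have total weight $1$.

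\subsection{Main tools}

The following lemma holds for graphs of every order.

\begin{lemma}\label{lem:finite}
Let $r\ge2$ and let $G$ be an $n$-vertex graph with $\delta(G)>h_r(n,\alpha(G))$. Then
\begin{enumerate}[label=\upshape(\roman*),nosep]
\item\label{f1} every vertex lies in a copy of $K_{r+2}$;
\item\label{f2} $G$ has a perfect fractional $K_{r+1}$-tiling;
\item\label{f3} any two $(r+1)$-cliques are connected.
\end{enumerate}
\end{lemma}

A \emph{$\mu$-approximation} of an $n$-vertex graph $G$ is a subgraph $G'$ on at least $(1-\mu)n$ vertices with $d_{G'}(v)\ge d_G(v)-\mu n$ for all $v\in V(G')$. A \emph{closed tight walk} of $k$-cliques is a cyclic sequence of vertices in which every $k$ consecutive ones form a $k$-clique. We use the following special case of the two main theorems of \cite[Section 3]{LSM}. In their terminology, the hypothesis makes $G$ and its $k$-clique hypergraph a $\mu$-robust zero-free Hamilton framework.

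\begin{theorem}[Lang and Sanhueza-Matamala \cite{LSM}]\label{thm:LSM}
Given $k\ge2$, $\Delta\in\mathbb N$ and $\mu>0$, there is $\beta>0$ such that the following holds for sufficiently large $n$. Let $G$ be an $n$-vertex graph in which the neighbourhood of every vertex contains at least $\mu n^k$ copies of $K_k$. Suppose that every $\mu$-approximation of $G$ contains $K_{k+1}$, has a perfect fractional $K_k$-tiling, and has a closed tight walk through all its $k$-cliques. Then $G$ contains the $(k-1)$-th power of a Hamilton cycle, and every $k$-colourable $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $k:=r+1$ and choose $\mu_2\ll\mu_1\ll\mu,\tau,1/r$. We verify the hypothesis of Theorem~\ref{thm:LSM} with $\mu_2$. Let $G'$ be a $\mu_1$-approximation of $G$. Every subset of $V(G')$ loses at most $\mu_1n^2<\tau n^2$ edges, so $\alpha(G')\le s$. Also $\delta(G')\ge\delta(G)-\mu_1n>h_r(|V(G')|,s)$. Thus Lemma~\ref{lem:finite} applies to $G'$.

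Suppose that a closed tight walk passes through a $k$-clique $X$ in the order $x_1,\dots,x_k$, and that $Y=X-x_i+y$ is a $k$-clique. Directly after this occurrence of $X$, insert $x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_k$ followed by $x_1,\dots,x_k$. The new closed tight walk also passes through $Y$. By \ref{f3}, we obtain in this way a closed tight walk through all $k$-cliques of $G'$.

Finally, suppose that some neighbourhood $N(v)$ contains fewer than $\mu_2n^k$ copies of $K_k$. By the graph removal lemma (see \cite{CF}), we can destroy them by deleting at most $\mu_1^2n^2/8$ edges inside $N(v)$. Delete also the at most $\mu_1n/2$ vertices that have lost more than $\mu_1n/2$ edges. This leaves a $\mu_1$-approximation in which $v$ lies in no $K_{k+1}$, contrary to \ref{f1}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:finite}}

For $r\ge3$ the hypothesis reads
\begin{equation}\label{eq:r3}
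2n>(r+3)D+(r-1)\alpha .
\end{equation}
Since $\alpha\le D$, it implies
\begin{equation}\label{eq:r2}
2n>(r+2)D+r\alpha ,
\end{equation}
and for $r=2$ the hypothesis is exactly \eqref{eq:r2}. We use Fajtlowicz's count in the following form.

\begin{fac}\label{fac:count}
Let $I\subseteq S\subseteq V(G)$ with $2n>|S|D+|I|\alpha$. Then one of the following holds.
\begin{enumerate}[label=(\Alph*),nosep]
\item\label{A} Some vertex $v$ is adjacent to all of $S$, except possibly to one vertex of $S\setminus I$.
\item\label{B} There are $z\in I$ and an edge $ww'$ such that $z$ is the only non-neighbour in $S$ of $w$ and of $w'$.
\end{enumerate}
\end{fac}

\begin{proof}
Otherwise every vertex has at least two non-neighbours in $S$, apart from the vertices of $|I|$ independent sets, which have one. Then $|S|D\ge2n-|I|\alpha$.
\end{proof}

Taking $S=I$ to be a largest clique gives the bound \eqref{eq:Faj}.

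\begin{proof}[Proof of Lemma~\ref{lem:finite}\ref{f1}]
By \eqref{eq:r2} we have $2|N(v)|\ge2n-2D>r\Lambda$. So \eqref{eq:Faj}, applied to $G[N(v)]$, gives a copy of $K_{r+1}$ in $N(v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}\ref{f2}]
Put $k:=r+1$, so that $2n>k\Lambda$. Consider the non-negative weightings $\omega$ of the cliques with at most $k$ vertices, including the empty one, that have total weight $n/k$ and put weight at most $1$ on each vertex. Call $\omega$ \emph{optimal} if it maximises $\sum_X\omega(X)|X|$. If the maximum is $n$, we are done, so assume that it is smaller.

Let $U\ne\emptyset$ be the set of vertices that have weight less than $1$ in some optimal weighting. By averaging, there is an optimal $\omega$ in which all vertices of $U$ have weight less than $1$. Its support contains a clique $X_0$ with $|X_0|<k$.

Let $X$ be in the support. We claim that there is no clique $X^+$ with $|X^+|=|X|+1$ and $X^+\setminus X\subseteq U$. If $|X|<k$, we could move a little weight from $X$ to $X^+$. If $|X|=k$, we could take weight $\eps$ from $X$ and $\eps/k$ from $X_0$, and put $\eps/k$ on each $k$-subset of $X^+$. For small $\eps$, both changes increase the objective.

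Consequently every $v\in U$ has a non-neighbour in $X$. For $z\in X$, the vertices of $U$ whose only non-neighbour in $X$ is $z$ form an independent set. This set is empty unless $z\in U$, because we can move weight from $X$ to $X-z+v$ for any $v$ in it. Hence
\[
\sum_{v\in U}|X\setminus N(v)|\ge2|U|-\alpha|X\cap U| .
\]
Multiplying by $\omega(X)$ and summing over $X$ gives $D|U|\ge\frac{2n}k|U|-\alpha|U|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}\ref{f3} for $r\ge3$]
We first show that, for $2\le k\le r+1$,
\begin{equation}\label{eq:two}
\text{two $k$-cliques that share at least $k-2$ vertices are connected.}
\end{equation}
We may assume that the cliques are $X=Z\cup\{a,a'\}$ and $Y=Z\cup\{b,b'\}$ with $Z=X\cap Y$. By \eqref{eq:r3}, Fact~\ref{fac:count} applies with $S=X\cup Y$ and $I=Z$. In case \ref{A} we may assume that $v$ is adjacent to all of $S-a'$, and we use the sequence $X$, $Z+a+v$, $Z+v+b$, $Y$. In case \ref{B} put $Z^*:=Z-z+w+w'$ and use
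\[
X,\quad X-z+w,\quad Z^*+a,\quad Z^*+b,\quad Y-z+w,\quad Y .
\]

Any two $1$-cliques are connected. Let $1\le j\le r$ and assume that any two $j$-cliques are connected. Say that a $(j+1)$-clique \emph{represents} a $j$-clique if they share at least $j-1$ vertices. Every $(j+1)$-clique represents its $j$-subsets, so the induction step follows from the next two statements. In both, Fact~\ref{fac:count} applies by \eqref{eq:r2}.

\smallskip\noindent\emph{Two distinct $j$-cliques $Z+a$ and $Z+b$ have connected representatives.}
Take $S=Z+a+b$ and $I=Z$. In case \ref{A}, one of $Z+a+v$ and $Z+b+v$ is a $(j+1)$-clique, and it represents both. In case \ref{B}, take $Z^*+a$ and $Z^*+b$, where $Z^*=Z-z+w+w'$.

\smallskip\noindent\emph{Any two representatives $P_1,P_2$ of a $j$-clique $X$ are connected.}
For $i=1,2$ choose $x_i\in X$ with $X-x_i\subseteq P_i$, and choose $u_i\in P_i\setminus X$. Take $S=X+u_1+u_2$ and $I=X$. In case \ref{A}, the clique $X+v$ is connected to both $P_i$ by \eqref{eq:two}. In case \ref{B}, we show that $Q:=X-z+w+w'$ is connected to both $P_i$. If $z=x_i$, this follows from \eqref{eq:two}. Otherwise $Q-x_i+u_i$ is a $(j+1)$-clique that shares $j$ vertices with $Q$ and at least $j-1$ vertices with $P_i$, and we apply \eqref{eq:two} again.
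\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}\ref{f3} for $r=2$]
Here $n>2D+\alpha$. In particular, $G$ is connected and every edge lies in a triangle. Colour each edge by the class of connected triangles that contain it, so that every triangle is monochromatic. Suppose that there are at least two colours. Then some vertex $z$ is incident with two colours. Let $W_1$ consist of the neighbours joined to $z$ in one of them, and let $W_2:=N(z)\setminus W_1$. There are no edges between $W_1$ and $W_2$.

For $i=1,2$ let $A_i$ be a maximal clique of $G[W_i]$, and put $k_i:=|A_i|$. Then $k_i\ge2$, because every edge at $z$ lies in a triangle. Let $F_i$ be the set of vertices outside $N(z)$ with exactly one neighbour in $A_i$. Every vertex of $W_1$ has a non-neighbour in $A_1$. Averaging the number of non-neighbours over the vertices of $A_1$ gives
\[
|W_2|+\frac{|W_1|}{k_1}+\Big(1-\frac1{k_1}\Big)|F_1|\le D<n-D\le|W_1|+|W_2| ,
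\]
so $|F_1|<|W_1|$. For a uniformly random $a\in A_1$, the expectation of $|N(a)\cap F_1|$ is $|F_1|/k_1$, while that of $|W_1\setminus N(a)|$ is at least $|W_1|/k_1$. The same holds for $A_2$. So for $i=1,2$ there is $a_i\in A_i$ with $|N(a_i)\cap F_i|\le|W_i\setminus N(a_i)|$.

The vertices of $W_1\setminus N(a_1)$ and of $W_2\setminus N(a_2)$ are non-neighbours of both $a_1$ and $a_2$. Therefore
\[
\big|(N(a_1)\cap N(a_2))\setminus(F_1\cup F_2)\big|\ge n-2D>\alpha ,
\]
and this set contains an edge $uu'$. It is disjoint from $N(z)$, so $u$ has a second neighbour in each $A_i$. Hence $ua_i$ has the same colour as $za_i$, for $i=1,2$. But the triangles $uu'a_1$ and $uu'a_2$ show that $ua_1$ and $ua_2$ have the same colour, a contradiction.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BMS} J.~Balogh, T.~Molla and M.~Sharifzadeh. Triangle factors of graphs without large independent sets and of weighted graphs. \emph{Random Structures Algorithms} 49 (2016), 669--693.
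\bibitem{BE} B.~Bollob\'as and P.~Erd\H os. On a Ramsey--Tur\'an type problem. \emph{J. Combin. Theory Ser. B} 21 (1976), 166--168.
\bibitem{BST} J.~B\"ottcher, M.~Schacht and A.~Taraz. Proof of the bandwidth conjecture of Bollob\'as and Koml\'os. \emph{Math. Ann.} 343 (2009), 175--205.
\bibitem{Brandt} S.~Brandt. Triangle-free graphs whose independence number equals the degree. \emph{Discrete Math.} 310 (2010), 662--669.
\bibitem{CHTY} M.~Chen, J.~Han, Y.~Tang and D.~Yang. On powers of Hamilton cycles in Ramsey--Tur\'an theory. arXiv:2305.17360.
\bibitem{CF} D.~Conlon and J.~Fox. Graph removal lemmas. In \emph{Surveys in Combinatorics 2013}, Cambridge University Press, 2013, 1--49.
\bibitem{Dirac} G.~A.~Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.
\bibitem{Erdos} P.~Erd\H os. Graph theory and probability. \emph{Canad. J. Math.} 11 (1959), 34--38.
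\bibitem{EHSS} P.~Erd\H os, A.~Hajnal, V.~T.~S\'os and E.~Szemer\'edi. More results on Ramsey--Tur\'an type problems. \emph{Combinatorica} 3 (1983), 69--81.
\bibitem{Faj} S.~Fajtlowicz. On the size of independent sets in graphs. \emph{Congr. Numer.} 21 (1978), 269--274.
\bibitem{FLZ} J.~Fox, P.-S.~Loh and Y.~Zhao. The critical window for the classical Ramsey--Tur\'an problem. \emph{Combinatorica} 35 (2015), 435--476.
\bibitem{KK} H.~A.~Kierstead and A.~V.~Kostochka. A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring. \emph{Combin. Probab. Comput.} 17 (2008), 265--270.
\bibitem{KS} C.~Knierim and P.~Su. $K_r$-factors in graphs with low independence number. \emph{J. Combin. Theory Ser. B} 148 (2021), 60--83.
\bibitem{Komlos} J.~Koml\'os. Tiling Tur\'an theorems. \emph{Combinatorica} 20 (2000), 203--218.
\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi. Proof of the Seymour conjecture for large graphs. \emph{Ann. Comb.} 2 (1998), 43--60.
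\bibitem{LSM} R.~Lang and N.~Sanhueza-Matamala. On sufficient conditions for spanning structures in dense graphs. \emph{Proc. London Math. Soc.} 127 (2023), 709--791. arXiv:2110.14547.
\bibitem{LSM2} R.~Lang and N.~Sanhueza-Matamala. A hypergraph bandwidth theorem. arXiv:2412.14891.
\bibitem{LR} C.~M.~L\"uders and C.~Reiher. The Ramsey--Tur\'an problem for cliques. \emph{Israel J. Math.} 230 (2019), 613--652.
\bibitem{MR} M.~Molloy and B.~Reed. \emph{Graph Colouring and the Probabilistic Method}. Springer, 2002.
\bibitem{Reed} B.~Reed. $\omega$, $\Delta$, and $\chi$. \emph{J. Graph Theory} 27 (1998), 177--212.
\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} 15 (2006), 229--251.
\bibitem{ST} K.~Staden and A.~Treglown. The bandwidth theorem for locally dense graphs. \emph{Forum Math. Sigma} 8 (2020), e40.
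\end{thebibliography}

\end{document}
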